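\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Tardy Totients from the Chinese Remainder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedlander and Luca proved that the least solution $n$ of a solvable
congruence $\phi(n)\equiv a\pmod m$, where $\phi$ is Euler's function,
cannot be bounded by any fixed power of $m$. We give a short, effective
proof of their theorem which uses no algebraic number theory. It produces
classes in which the least solution is at least
$m^{(1/4+o(1))\log m/\log\log m}$. This improves both their unconditional
bound and the one they obtained from the Generalized Riemann Hypothesis.
\end{abstract}

\section{Introduction}

A {\it totient} is a value of Euler's function $\phi$. Apart from $1$ every
totient is even, and whether a residue class of even numbers contains
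totients depends first of all on its behaviour modulo $4$. By a theorem of
Dence and Pomerance \cite{DP}, one multiple of $4$ in the class guarantees
infinitely many. The classes lying inside $2\pmod 4$ were studied by Ford,
Konyagin and Pomerance \cite{FKP}, who reduced the problem to the congruences
$x^{\ell}-x^{\ell-1}\equiv a\pmod m$ and found that many of these classes
contain no totient at all.

\medskip

When the class $a\pmod m$ does contain a totient, write $N(a,m)$ for the
least $n$ with $\phi(n)\equiv a\pmod m$. The study of this quantity was begun
by Friedlander and Shparlinski \cite{FS}. Their upper bounds were sharpened
by Garaev \cite{G}, by Cilleruelo and Garaev \cite{CG}, and by Jha \cite{J},
who showed that $N(a,m)\le m^{2+o(1)}$ whenever $\gcd(2a,m)=1$. For
unrestricted classes, the following was asked in \cite{FS}.

\medskip

\noindent{\bf Question.} {\it Is $N(a,m)$, whenever it exists, bounded by a
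fixed power of $m$?}

\medskip

Friedlander and Luca \cite[Theorem 1]{FL} showed that it is not. They
constructed, effectively, classes $a_k\pmod{m_k}$ with $m_k\to\infty$ for
which $N(a_k,m_k)$ exists and
\begin{equation}
\label{eq:FL}
N(a_k,m_k)\ge m_k^{(2/5+o(1))(\log\log m_k/\log\log\log m_k)^{1/2}}.
\end{equation}
Assuming the Generalized Riemann Hypothesis, they raised the exponent to
$(2^{-1/2}+o(1))(\log m_k/\log\log m_k)^{1/2}$. Their proof, the only earlier
one we know of, determines the Galois group of a product of trinomials,
bounds the discriminant of its splitting field, and applies an effective
Chebotarev Density Theorem. (Their paper also has a separate result on the
Carmichael function, which we do not consider.) We obtain a stronger bound
than either of these, unconditionally, by writing down a system of
congruences.

\begin{thm}
\label{thm:1}
There are effectively computable residue classes $a_k\pmod{m_k}$, with
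$m_k\to\infty$, each of which contains infinitely many totients, such that
\begin{equation}
\label{eq:main}
N(a_k,m_k)\ge m_k^{(1/4+o(1))\log m_k/\log\log m_k}
\qquad\text{as }k\to\infty.
\end{equation}
\end{thm}

We need just two classical facts about the distribution of primes. One is
Dirichlet's theorem that every reduced residue class contains infinitely many
primes. The other is Chebyshev's estimate that the $j$th prime is
$O(j\log j)$ for $j\ge 2$.

\medskip

As in \cite{FL}, we work inside the class $2\pmod 4$, so that a solution is
essentially a prime power $r^{\ell}$, and we force both $r$ and $\ell$ to be
large. In \cite{FL} the integer $a$ is fixed first, and a single prime modulus
must then exclude all small exponents at once; this is what calls for Galois
theory. We instead give each small exponent a prime modulus of its own and
choose $a$ last. The idea of excluding exponents by means of values that
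$x^{\ell}-x^{\ell-1}$ omits modulo various primes comes from the construction
of totient-free classes in \cite[Section 3]{FKP}. There, the condition
$a\equiv 1\pmod p$ is imposed to exclude the exponents divisible by $p-1$. We
do the opposite and keep $a-1$ coprime to $m$, so that the exponent $\phi(m)$
survives. Finally, a large power of $5$ dividing both $a$ and $m$ makes $r$
large, with no counting argument.

\section{Proof of Theorem \ref{thm:1}}

The lemma below excludes one exponent. For $\ell\ge 2$ it is a weak form of
\cite[Lemma 4]{FKP}. We prove it directly, by the summation argument familiar
from Hermite's criterion for permutation polynomials.

\begin{lem}
\label{lem:1}
Let $\ell\ge 1$ be an integer and $p>\ell+1$ a prime. There is an integer
$b\not\equiv 1\pmod p$ such that $x^{\ell}-x^{\ell-1}\equiv b\pmod p$ has no
solution with $p\nmid x$.
\end{lem}

\begin{proof}
If not, then as $x$ runs over $1,\ldots,p-1$, the number
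$x^{\ell}-x^{\ell-1}$ takes each of the $p-1$ residues other than $1$, and so
takes each exactly once. Writing $S_j=\sum_{x=1}^{p-1}x^j$ and noting that
$p$ is odd, we obtain
$$
S_{\ell}-S_{\ell-1}\equiv \frac{p(p-1)}{2}-1\equiv -1\pmod p.
$$
But $S_0\equiv -1\pmod p$, while $S_j\equiv 0\pmod p$ for $1\le j\le p-2$,
since $g^jS_j\equiv S_j\pmod p$ for a primitive root $g$. So
$S_{\ell}-S_{\ell-1}$ is congruent to $1$ if $\ell=1$ and to $0$ otherwise,
a contradiction.
\end{proof}

We now construct the class. Fix $k\ge 1$ and let $p_1<\cdots<p_k$ be the
first $k$ primes greater than $5$. For each $\ell\le k$ we have
$p_{\ell}>\ell+1$; let $b_{\ell}$ be the least nonnegative integer that
Lemma \ref{lem:1} provides for $\ell$ and $p_{\ell}$. Put
$P=4p_1\cdots p_k$, let $Q$ be the power of $5$ with $P<Q<5P$, and set
$m=m_k=PQ$. By the Chinese Remainder Theorem, the conditions
\begin{equation}
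\label{eq:a}
a\equiv 2\!\!\pmod 4,\qquad a\equiv 0\!\!\pmod Q,\qquad
a\equiv b_{\ell}\!\!\pmod{p_{\ell}}\quad(1\le\ell\le k)
\end{equation}
determine a class $a=a_k$ modulo $m$. Both $a_k$ and $m_k$ are found from $k$
by a finite computation.

\medskip

This class contains infinitely many totients. Indeed, \eqref{eq:a} shows that
$1-a$ is coprime to $m$, so Dirichlet's theorem gives infinitely many primes
$q$ with $q(1-a)\equiv 1\pmod m$. For each of them, by Euler's theorem,
$$
\phi\bigl(q^{\phi(m)}\bigr)=q^{\phi(m)}-q^{\phi(m)-1}
\equiv 1-(1-a)=a\pmod m.
$$

\medskip

Next, let $n$ be any solution of $\phi(n)\equiv a\pmod m$. Then
$\phi(n)\equiv 2\pmod 4$ and $Q\mid\phi(n)$. The first condition means that
$n$ is $4$, $r^{\ell}$ or $2r^{\ell}$, with $r\equiv 3\pmod 4$ prime and
$\ell\ge 1$, and the second rules out $n=4$. Hence
$$
\phi(n)=r^{\ell-1}(r-1).
$$
Since $r\ne 5$, it follows that $Q\mid r-1$. In particular $r>Q>P$, so the
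prime $r$ is none of $p_1,\ldots,p_k$. If $\ell\le k$, then \eqref{eq:a}
gives $r^{\ell}-r^{\ell-1}\equiv b_{\ell}\pmod{p_{\ell}}$, contrary to the
choice of $b_{\ell}$. Thus $\ell>k$, and since $Q^2>m$ we conclude that
\begin{equation}
\label{eq:lower}
n\ge\phi(n)\ge (r-1)^{\ell}>Q^{k}>m^{k/2}.
\end{equation}

\medskip

Finally, we express $k$ in terms of $m$. We have $k!\le P\le 4p_k^k$, so
Chebyshev's estimate gives $\log P\sim k\log k$ as $k\to\infty$. As
$P^2<m<5P^2$, we get $\log m\sim 2k\log k$ and $\log\log m\sim\log k$.
Therefore $m_k\to\infty$ and
$$
\frac k2\sim\frac{\log m}{4\log\log m},
$$
and \eqref{eq:main} follows from \eqref{eq:lower}. \qed

\medskip

{\bf Remark.} Inequality \eqref{eq:lower} holds for every $k\ge 1$, and it
bounds the least totient in the class as well as the least $n$. Our moduli
have many prime factors. Those arising in the proof of \eqref{eq:FL} in
\cite{FL} have the form $12p$ with $p$ prime, a feature which is not part of
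the theorem stated there and which our construction does not reproduce.

\end{document}
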